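# Centro-affine Minkowski valuations in irreducible representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the irreducible representations of $\mathrm{SL}(n,\mathbb R)$ that carry a nonzero continuous equivariant Minkowski valuation on convex bodies with the origin in their interior. This solves a problem of Henkel and Wannerer. For $n\ge3$ we also classify the continuous equivariant tensor valuations of every symmetry type, and we remove the homogeneity hypothesis from Ludwig's classification of Minkowski valuations in $\mathbb R^n$ on this domain.

## 1. Introduction

Let $V=\mathbb R^n$. Let $\mathcal K_0^n$ be the space of convex bodies in $V$ with the origin in their interior, and $\mathcal P_0^n$ the subset of polytopes. Write $K^*$ for the polar body. A map $Z$ on $\mathcal K_0^n$ is a *valuation* if
$$Z(K\cup L)+Z(K\cap L)=ZK+ZL$$
whenever $K\cup L$ is convex.

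Let $W$ be a finite-dimensional real representation of $\mathrm{SL}(n)=\mathrm{SL}(n,\mathbb R)$. A *Minkowski valuation* takes values in the space $\mathcal K(W)$ of nonempty compact convex subsets of $W$, with Minkowski addition. It is *equivariant* if $Z(gK)=gZK$ for all $g\in\mathrm{SL}(n)$. Let $\varpi_k$ be the highest weight of $\Lambda^kV$.

### Previous results

Ludwig [10] classified the translation invariant equivariant Minkowski valuations for $W=V$ and $W=V^*$. Henkel and Wannerer [7] proved that $\mathbb R$, $V$ and $V^*$ are the only irreducible representations with a nonzero continuous translation invariant example. Without translation invariance, they constructed examples on $\mathcal K_0^n$ for every highest weight $p\varpi_1+q\varpi_{n-1}$. They posed as an open problem whether this condition on the highest weight is necessary for the existence of an example other than $ZK\equiv\{0\}$ [7, §1.2].

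Haberl and Parapatits [5, 6] classified the measurable equivariant valuations $\mathcal P_0^n\to\mathrm{Sym}^pV$. Recent work treats the larger domain of all polytopes containing the origin: Li and Ma [8] handle contravariant tensors of order at most $n$, and Zeng and Cheng [13] handle symmetric covariant tensors.

For $W=V$, Ludwig [11] classified the continuous Minkowski valuations on $\mathcal K_0^n$ under $\mathrm{GL}(n)$ covariance, which includes homogeneity. Haberl [4] removed homogeneity for valuations defined on all bodies containing the origin. That hypothesis excludes the operators built from $K^*$.

### New results

Throughout, $p,q\ge0$ are integers. Let
$$\operatorname{nc}(K)=\{(x,\xi)\in K\times K^*:\langle\xi,x\rangle=1\}$$
be the conormal cycle of $K$. For $1\le k\le n-1$ define
$$T_{p,k,q}(K)=\operatorname{pr}\int_{\operatorname{nc}(K)}x^{p}\otimes\xi^{q}\otimes\big(\xi\wedge(d\xi)^{\wedge(n-k-1)}\big)\otimes(dx)^{\wedge k}.$$
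The integral lies in $\mathrm{Sym}^pV\otimes\mathrm{Sym}^qV^*\otimes\Lambda^{n-k}V^*\otimes\Lambda^kV$, and $\operatorname{pr}$ is the projection onto the component of highest weight $p\varpi_1+2\varpi_k+q\varpi_{n-1}$.

**Theorem 1.** *Let $n\ge3$ and let $W$ be irreducible with highest weight $\Lambda$. Consider continuous equivariant Minkowski valuations $Z:\mathcal K_0^n\to\mathcal K(W)$.*

1. *There is one whose values are not all single points if and only if $\Lambda=p\varpi_1+q\varpi_{n-1}$.*
2. *If $\Lambda=p\varpi_1+2\varpi_k+q\varpi_{n-1}$ with $2\le k\le n-2$, they are exactly the maps $ZK=\{c\,T_{p,k,q}(K)\}$ with $c\in\mathbb R$, and $T_{p,k,q}\ne0$.*
3. *For all other $\Lambda$, the only one is $ZK\equiv\{0\}$.*

Thus, for every $n\ge4$, the Henkel–Wannerer condition is not necessary as stated. It becomes necessary once point-valued maps are excluded, and part 2 lists all exceptions. In particular, no nonzero example exists in $\Lambda^kV$ for $2\le k\le n-2$, the case that motivated [7].

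**Theorem 2.** *Let $n\ge3$ and let $W$ be irreducible. A basis of the space of continuous equivariant valuations $\mathcal K_0^n\to W$ consists of those members of the list*
$$1,\qquad\int_Kx^p\,dx,\qquad\int_{K^*}\xi^q\,d\xi,\qquad T_{p,k,q}(K)\quad(1\le k\le n-1)$$
*whose target is isomorphic to $W$.*

Let $h(K,\cdot)=h_K$ denote the support function and $\Pi$ the projection body operator. Put $h(\mathrm MK,\ell)=\int_K|\ell|$ and $m(K)=\int_Kx\,dx$.

**Theorem 3.** *Let $n\ge3$. The continuous equivariant Minkowski valuations $\mathcal K_0^n\to\mathcal K(V)$ are exactly*
$$ZK=c_1K+c_2(-K)+c_3\mathrm MK+c_4\Pi(K^*)+c_5m(K),$$
*with $c_1,\dots,c_4\ge0$ and $c_5\in\mathbb R$.*

Polarity gives the corresponding result for $V^*$. We do not list all Minkowski valuations for the remaining weights $p\varpi_1+q\varpi_{n-1}$.

### Method

We follow the scheme of Abardia [1, Lemma 3.1]. She evaluates the support function of $ZK$ at eigenvectors of diagonal matrices and compares the resulting scaling laws with those a real-valued valuation can have. A separate argument then removes the surviving case.

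Her comparison rests on McMullen's decomposition and Klain's injectivity theorem, both of which need translation invariance. We evaluate at a highest weight covector, which gives invariance under a unipotent group, and prove substitutes for both theorems under that invariance (Proposition 6 and Lemma 8). The prisms of Section 3 are a polar counterpart of the double pyramids of [9, 5].

## 2. Preliminaries

We use the following known results.

**(F1)** A valuation on all polytopes, with values in a real vector space, extends linearly to the span of their indicator functions [12, §6.2].

**(F2)** A continuous translation invariant real valuation on $\mathcal K(\mathbb R^d)$ is a sum of such valuations homogeneous of degrees $0,\dots,d$. Those of degree $1$ are Minkowski additive [12, §6.3].

**(F3)** The theorems in [6, §1] (see also [5]) imply the following for continuous equivariant valuations on $\mathcal K_0^n$.

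- For $n\ge2$, the real-valued ones are spanned by $1$ and the volumes $|K|$, $|K^*|$.
- For $n\ge3$, those with values in $\mathrm{Sym}^pV$ that are homogeneous of degree $n+p$ are multiples of $\int_Kx^p\,dx$.
- For $n=2$ and $p\ge1$, those with values in $\mathrm{Sym}^pV$ are finite sums of homogeneous valuations of degrees different from $\pm p$. (The possible degrees are $-2-p$ and $2-p+2i$ with $0\le i\le p$, $i\ne p-1$.)

**(F4)** For a smooth $(n-1)$-form $\omega$ on $\{\langle\xi,x\rangle=1\}$, the map $K\mapsto\int_{\operatorname{nc}(K)}\omega$ is a continuous valuation on $\mathcal K_0^n$, and $\operatorname{nc}$ is $\mathrm{SL}(n)$ equivariant ([2]; see [7, §2]). The same holds for continuous $\omega$ by uniform approximation, since the mass of $\operatorname{nc}(K)$ is locally bounded.

### Boxes and weights

Let $N$ be the group of upper triangular matrices with unit diagonal. Let $\mathcal V_n$ be the space of continuous $N$-invariant real valuations on $\mathcal K_0^n$. Invertible diagonal matrices, including coordinate reflections, act on $\mathcal V_n$.

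A *box* is a product of intervals $I_i=[-a_i,b_i]$ with $a_i,b_i>0$. Note that $|I_i|=a_i+b_i$ and $|I_i^*|=a_i^{-1}+b_i^{-1}$. To *freeze* some coordinates of $\mu\in\mathcal V_n$ means to evaluate it on products of a fixed box in those coordinates with a variable body in the remaining $d$ coordinates. The result lies in $\mathcal V_d$.

A valuation on intervals $[-a,b]$ has the form $F(a)+G(b)$. If it is continuous and homogeneous of degree $s$, it equals $\alpha a^s+\beta b^s$ for $s\ne0$, and $\alpha+\beta\log(b/a)$ for $s=0$ [6, §3.1]. The restriction of $\mu$ to boxes is therefore a sum of $2^n$ continuous functions, each depending on one endpoint of each interval.

For $D=\operatorname{diag}(r_1,\dots,r_n)$ and $\lambda\in\mathbb Z^n$ put $D^\lambda=\prod r_i^{\lambda_i}$ and $\deg\lambda=\sum\lambda_i$. We say that $\mu$ has *type* $\lambda$ if $\mu(DK)=D^\lambda\mu(K)$ for all positive diagonal $D$ of determinant $1$. It has *weight* $\lambda$ if this holds for all positive diagonal $D$.

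Extend an irreducible $W$ to a rational representation of $\mathrm{GL}(n)$. Let $\phi\in W^*$ be a nonzero $N$-fixed covector. Then $\phi\circ D=D^\lambda\phi$ for all diagonal $D$, where $\lambda_1\le\dots\le\lambda_n$, and the highest weight of $W$ is
$$\Lambda=\sum_{k=1}^{n-1}(\lambda_{n-k+1}-\lambda_{n-k})\varpi_k.$$
The $\mathrm{SL}(n)$-orbit of $\phi$ spans $W^*$.

Let $w_0$ reverse the coordinates, and put $K^\dagger=w_0K^*$ and $g^\dagger=w_0g^{-T}w_0$. Then $(gK)^\dagger=g^\dagger K^\dagger$ and $N^\dagger=N$. Composition with $\dagger$ preserves $\mathcal V_n$ and changes the weight $\kappa$ into $(-\kappa_n,\dots,-\kappa_1)$. We call this *duality*.

### The examples

For $1\le m\le n$ consider the $N$-invariant form
$$\omega_m=\Big(\sum_{i=1}^m(-1)^{i-1}\xi_i\,d\xi_1\wedge\dots\widehat{d\xi_i}\dots\wedge d\xi_m\Big)\wedge dx_{m+1}\wedge\dots\wedge dx_n.$$
For a polytope $P$, the cycle $\operatorname{nc}(P)$ is the union of the products $F\times F^\diamond$, where $F^\diamond$ is the face of $P^*$ dual to $F$. For continuous $G$,
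$$\int_{\operatorname{nc}(P)}G\,\omega_m=\sum_{\dim F=n-m}\int_{F\times F^\diamond}G\,|\omega_m|.\tag{1}$$
To check the sign, take a positive orthonormal basis that starts with an outer normal and whose last $n-m$ vectors are parallel to $F$. On the corresponding oriented tangent frame, $\omega_m$ is a positive multiple of the product of two complementary principal minors of a matrix in $\mathrm{SO}(n)$. These minors are equal.

By (F4), $T_{p,k,q}$ is a continuous equivariant valuation. Put $m=n-k$. Up to a nonzero factor, $\phi\circ T_{p,k,q}=\int_{\operatorname{nc}}x_n^p\xi_1^q\,\omega_m$. By (1), its value on a box is a nonzero constant times
$$\big(b_1^{-q-1}+(-1)^qa_1^{-q-1}\big)\prod_{1<i\le m}|I_i^*|\prod_{m<i<n}|I_i|\;\big(b_n^{p+1}+(-1)^pa_n^{p+1}\big).$$
Hence $T_{p,k,q}\ne0$. The weight of $\phi\circ T_{p,k,q}$ is
$$(-1-q,-1,\dots,-1,1,\dots,1,1+p),\quad\text{with }k\text{ positive entries}.\tag{2}$$

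## 3. Boxes determine invariant valuations

Let $\mathcal A^n$ be the span of the indicator functions of the polytopes in $\mathcal P_0^n$.

**Lemma 4.** *Every real valuation $\mu$ on $\mathcal P_0^n$ extends linearly to $\mathcal A^n$.*

*Proof.* For an arbitrary polytope $Q$ put $Q^\circ=\{h_Q\le1\}$. If $Q\cup Q'$ is convex, then $h_{Q\cup Q'}=\max(h_Q,h_{Q'})$ and $h_{Q\cap Q'}=\min(h_Q,h_{Q'})$. So $Q\mapsto1_{Q^\circ}$ and $Q\mapsto\mu(R\cap Q^\circ)$, for fixed $R\in\mathcal P_0^n$, are valuations on all polytopes.

Suppose $\sum c_i1_{P_i}=0$ with $P_i\in\mathcal P_0^n$. Applying (F1) to the first valuation gives $\sum c_i1_{P_i^\circ}=0$. Applying it to the second, with $R\supset\bigcup P_i$, gives $\sum c_i\mu(P_i)=0$. ∎

A *cell* is a nonempty bounded set defined by finitely many inequalities $\ell\le1$ or $\ell>1$, with $\ell$ linear. Cells have interior points. We identify them with their indicators, which belong to $\mathcal A^n$.

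Each $\chi\in\mathcal A^n$ is locally constant off finitely many hyperplanes missing the origin, and $\chi(x)=\lim_{r\uparrow1}\chi(rx)$. Hence two elements of $\mathcal A^n$ that agree almost everywhere are equal.

Write $x=(x_1,y)$. Let $\mu$ be a continuous valuation on $\mathcal K_0^n$ that is invariant under all shears $(x_1,y)\mapsto(x_1+\ell(y),y)$. A *roof* is a concave function $f:\mathbb R^{n-1}\to\mathbb R$ with $f(0)>0$. A *floor* is the negative of a roof. For $Q\in\mathcal K_0^{n-1}$ put
$$[f_-,f]_Q=\{(x_1,y):y\in Q,\ f_-(y)\le x_1\le f(y)\},$$
$$E(Q,f)=\mu([f_-,f]_Q)-\mu([f_-,1]_Q),$$
where $f_-$ is any floor with $f_-\le\min(f,1)$ on $Q$.

This does not depend on the floor. Indeed, if $f_-'\le f_-\le f\le f'$ on $Q$, then $[f_-',f]_Q$ and $[f_-,f']_Q$ have union $[f_-',f']_Q$ and intersection $[f_-,f]_Q$. So raising the roof from $f$ to $f'$ changes $\mu$ by the same amount for both floors. Now compare the roofs $f$ and $1$ with their minimum, and any two floors with a low constant.

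The function $E$ is continuous, with locally uniform convergence of roofs, and is a valuation in $Q$. Extend it to $Q\in\mathcal A^{n-1}$ by Lemma 4; it remains continuous in $f$. Put $B(Q,\ell)=E(Q,1+\ell)$.

**Lemma 5.**

(a) *$E(Q,f+\ell)=E(Q,f)+B(Q,\ell)$, and $B$ is linear in $\ell$.*

(b) *Suppose a cell $Q$ is partitioned into cells $F$, and a piecewise affine roof $f$ equals $t_F+\ell_F$ on $F$. Then $t_F>0$ and*
$$E(Q,f)=\sum_F\big(E(F,t_F)+B(F,\ell_F)\big).\tag{3}$$

(c) *If two roofs $f,f'$ agree near the closure of a cell $Q$, then $E(Q,f)=E(Q,f')$.*

*Proof.* (a) Shear invariance gives $E(Q,f+\ell)-E(Q,1+\ell)=E(Q,f)$. In particular $B$ is additive in $\ell$, and it is continuous.

(b) Concavity gives $t_F\ge f(0)$. For piecewise affine $f$ and $\chi\in\mathcal A^{n-1}$,
$$E(\chi,f)=\mu\big(\chi(y)(1_{x_1\le f(y)}-1_{x_1\le1})\big).$$
So $E(F,f)$ depends only on $f|_F$, and (a) gives (3).

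(c) Choose piecewise affine roofs $f_j\ge f$ and $f_j'\ge f'$ converging to $f$ and $f'$. Let $s_j$ be a minimum of finitely many affine functions supporting $f$ at points of $\overline Q$, chosen so that $s_j\le f+1/j$ on $Q$. These functions also support $f'$. The roofs $\min(s_j,f_j+1/j)$ and $\min(s_j,f_j'+1/j)$ are piecewise affine, agree on $Q$, and converge to $f$ and $f'$. Pass to the limit. ∎

**Proposition 6.** *If $\mu\in\mathcal V_n$ vanishes on all boxes, then $\mu=0$.*

*Proof.* We use induction on $n$; the case $n=1$ is trivial. By induction $\mu(I\times Q)=0$ for all $I$ and $Q$. Hence $E(Q,t)=0$ for constant roofs $t$.

We show that $B_i=B(\cdot,x_i)$ vanishes for $i=n,\dots,2$, in this order. For unitriangular $g$ acting on $(x_2,\dots,x_n)$ we have $B(gQ,\ell)=B(Q,\ell\circ g)$. So if $B_j=0$ for all $j>i$, then $B_i\in\mathcal V_{n-1}$. It suffices to show that $B_i$ vanishes on every box $Q$.

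Fix all intervals of $Q$ except $I_i=[-a,b]$, and write $B_i(Q)=\beta(a,b)$. For $0<r<b$ let $f_r=1-(x_i-r)_+/(b-r)$. As $r\uparrow b$, the body $[-1,f_r]_Q$ tends to $[-1,1]\times Q$. By (3),
$$-\frac{\beta(a,b)-\beta(a,r)}{b-r}=E(Q,f_r)\longrightarrow0.$$
A continuous function whose left derivative vanishes everywhere is constant. So $\beta$ is independent of $b$, and by reflection also of $a$.

For small $|r|$, formula (3) now shows that $E(Q,1-(x_i-r)_+)$ equals $0$ if $r>0$ and $-\beta$ if $r<0$. Continuity gives $\beta=0$. Thus $B=0$.

If $f=\min_j(t_j+\ell_j)$ with distinct $t_j>0$, its pieces are separated by hyperplanes missing the origin. So (3) gives $E(Q,f)=0$ for $Q\in\mathcal P_0^{n-1}$. Such roofs are dense, hence changing the roof never changes $\mu$. By reflection, the same holds for the floor. Every polytope in $\mathcal P_0^n$ can be turned into some $I\times Q$ by these two changes. So $\mu$ vanishes on polytopes, and therefore everywhere. ∎

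## 4. Restrictions imposed by continuity

For $r>0$, let $R_i(r)\mu$ be the composition of $\mu$ with the map that multiplies the $i$-th coordinate by $r$. The next proof compares two polyhedral approximations of one paraboloid, as in the lamination tests for weak continuity in the calculus of variations.

**Proposition 7.** *Let $\mu\in\mathcal V_n$, $1<j<n$ and $r>0$. On boxes, with the other intervals fixed,*
$$(R_1(r)-1)(R_1(r)-r)(R_n(r)-1)\mu$$
*is a linear combination of $|I_j|$ and $|I_j^*|$.*

*Proof.* By freezing, assume $n=3$, with coordinates $(x_1,y,z)$. The assertion passes to pointwise limits. So we may average $\mu$ over positive diagonal matrices against a smooth compactly supported density.

After averaging, the restriction $C$ of $\mu$ to boxes is smooth, because each of its eight endpoint functions is replaced by a multiplicative convolution. The same holds for the quantity $B(I_3,z)$ of the planar valuation $\mu(I_1\times\cdot)$, where $z$ is the coordinate function. Indeed, this quantity is a continuous valuation in each of $I_1,I_3$, and a diagonal matrix only dilates these intervals and multiplies it by $r_2/r_3$.

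*Step 1: a boundary formula.* The planar valuation $A_t=E(\cdot,t)$ is invariant under $(y,z)\mapsto(y+\sigma z,z)$. Let $H_{\tau,\sigma}$ be the indicator of $\{y\le\tau+\sigma z\}$ if $\tau>0$, and of $\{y<\tau+\sigma z\}$ if $\tau<0$. Write
$$H_{\tau,\sigma}-H_{1,0}=(H_{\tau,\sigma}-H_{1,\sigma})+(H_{1,\sigma}-H_{1,0}).$$
Apply shear invariance to the first term and Lemma 5(a), for $A_t$, to the second. For $J=(z_1,z_2]$ with $z_1>0$ we get
$$A_t\big(1_J(z)(H_{\tau,\sigma}-H_{1,0})\big)=\int_J\gamma(t,\tau,\sigma,z)\,dz,\qquad\gamma=c(t,\tau,z)+\sigma e(t,z).$$
Here $c$ and $e$ are smooth for $t,z>0$ and $\tau\ne0$, and
$$c(t,b,z)-c(t,-a,z)=\partial_zA_t([-a,b]\times[-1,z]).\tag{4}$$

Let $F$ be a cell with closure in $\{z>0\}$. Cutting it along the lines $z=\text{const}$ through its vertices gives
$$A_t(F)=\oint_{\partial F}\gamma(t,\tau,\sigma,z)\,dz.\tag{5}$$
The boundary is oriented counterclockwise, and $(\tau,\sigma)$ are the parameters of the line containing the edge. Edges with constant $z$ contribute nothing.

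*Step 2: approximation.* Fix $t_0,z_0,h>0$ and distinct nonzero numbers $\tau_1,\dots,\tau_4$. Put $\sigma_i=-\tau_i/z_0$ and $u_i=y-\sigma_iz$. Let $Q=[-\delta,\delta]\times(z_0-\delta,z_0+\delta]$, with $\delta$ so small that $z$ and the $u_i$ do not vanish on $\overline Q$. For $\alpha_i\ge0$ put
$$S=\tfrac12\sum_i\alpha_iu_i^2,\qquad f_\varepsilon=t_0-\sum_i\alpha_i\max_{k\in\mathbb Z}\big(k\varepsilon u_i-\tfrac12k^2\varepsilon^2\big).$$
Then $f_\varepsilon\to f=t_0-S$ as $\varepsilon\to0$.

The lines $u_i\in\varepsilon(\mathbb Z+\frac12)$ cut $Q$ into cells $F$ on which $f_\varepsilon$ is affine. If $k_i$ are the maximizing integers on $F$, then
$$t_F=t_0+\tfrac12\sum_i\alpha_ik_i^2\varepsilon^2=t_0+S+O(\varepsilon).$$
On crossing a line $u_i=\tau$ in the direction of increasing $y$, the value $t_F$ jumps by $\alpha_i\varepsilon\tau$.

Put $\tilde\gamma(t,\cdot)=\gamma(t+h,\cdot)-\gamma(t,\cdot)$. In $E(Q,f_\varepsilon+h)-E(Q,f_\varepsilon)$ the $B$-terms of (3) cancel. Apply (5) to the remaining terms. An interior edge on $u_i=\tau$ occurs twice, with opposite orientations. Its total contribution, integrated with $z$ increasing, is
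$$\int\big(-\alpha_i\varepsilon\tau\,\partial_t\tilde\gamma(t_0+S,\tau,\sigma_i,z)+O(\varepsilon^2)\big)\,dz.$$
The edges have total length $O(1/\varepsilon)$, and the main terms form Riemann sums. In the limit,
$$E(Q,f+h)-E(Q,f)=\oint_{\partial Q}\tilde\gamma(t_0+S,\tau,\sigma,z)\,dz-\sum_i\alpha_i\int_Qu_i\,\partial_t\tilde\gamma(t_0+S,u_i,\sigma_i,z)\,dy\,dz.$$
Hence the last sum depends on the $\alpha_i$ only through $S$.

*Step 3: conclusion.* Suppose $\sum_i\beta_i\tau_i^l=0$ for $l=0,1,2$. Then $\sum\beta_iu_i^2=0$. So for $\eta>0$ the choices $\alpha_i=\eta(\beta_i)_+$ and $\alpha_i=\eta(-\beta_i)_+$ give the same $S$. Subtract the two sums, divide by $\eta|Q|$, and let first $\eta$ and then $\delta$ tend to $0$. This gives
$$\sum_i\beta_i\tau_i\,\partial_t\tilde\gamma(t_0,\tau_i,-\tau_i/z_0,z_0)=0.$$
Thus $\tau\,\partial_t\tilde\gamma(t_0,\tau,-\tau/z_0,z_0)$ has vanishing third divided differences. It is therefore a single polynomial of degree at most $2$ on $\mathbb R\setminus\{0\}$.

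The contribution of $e$ is a multiple of $\tau^2$. Dividing by $h$ and letting $h\to0$, we find that $\partial_t^2c$, as a function of $\tau$, lies in the span of $\tau$, $1$ and $\tau^{-1}$. By (4), $\partial_{b_1}^2\partial_{b_3}C$ is a linear combination of $|I_2|$ and $|I_2^*|$. By reflection, this also holds with $a_1$ in place of $b_1$, or $a_3$ in place of $b_3$, or both.

Modulo the span of $|I_2|$ and $|I_2^*|$, the function $C$ is therefore a sum of terms $U_0(t)+U_1(z)+tU_2(z)$ with $t\in\{a_1,b_1\}$ and $z\in\{a_3,b_3\}$. The operator in the statement annihilates such terms. ∎

**Lemma 8.** *Let $n\ge3$ and let $\mu\in\mathcal V_n$ have type $\lambda$. Then*
$$\mu(rK)=\sum_{\kappa,j}r^{\deg\kappa}(\log r)^j\mu_{\kappa,j}(K).\tag{6}$$
*Here $\kappa=\lambda+(s,\dots,s)$, the integer $s$ ranges over the roots of*
$$\kappa_1(\kappa_1-1)\kappa_n(\kappa_2^2-1),\tag{7}$$
*and $j\ge0$ is less than the multiplicity of the root. Each $\mu_{\kappa,j}$ is a linear combination of dilates of $\mu$. For each $\kappa$, the nonzero $\mu_{\kappa,j}$ with largest $j$, if there is one, has weight $\kappa$.*

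*Proof.* The operator $(R_2(r)-r)(R_2(r)-r^{-1})$ annihilates $|I_2|$ and $|I_2^*|$. Its product with the operator of Proposition 7 annihilates $\mu$ on boxes, and hence everywhere by Proposition 6.

On valuations of type $\lambda$ we have $R_i(r)=r^{\lambda_i}R(r)$, where
$$R(r)\mu(K)=r^{-\deg\lambda/n}\mu(r^{1/n}K).$$
So the continuous function $u\mapsto R(e^u)\mu(K)$ satisfies a fifth order difference equation for every step $\log r$. Divide by $(\log r)^5$ and let $r\to1$. The function solves the differential equation with characteristic polynomial (7), in the sense of distributions and hence classically. This gives (6).

The functions of $r$ in (6) are linearly independent, so the coefficients can be recovered from finitely many values of $r$. Replacing $K$ by $r'K$ and comparing coefficients proves the last assertion. ∎

**Lemma 9.** *Let $n\ge3$, and let $0\ne\mu\in\mathcal V_n$ have weight $\kappa\in\mathbb Z^n$ with $\kappa_1\le\dots\le\kappa_n$.*

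(a) *$\kappa_{n-1}\le1$ and $\kappa_2\ge-1$.*

(b) *If $\kappa_1<0<\kappa_n$, then $\kappa_j=\pm1$ for $1<j<n$. On boxes, $\mu$ depends on $I_j$ only through the factor $|I_j|$ if $\kappa_j=1$, and $|I_j^*|$ if $\kappa_j=-1$.*

*Proof.* (a) Suppose $k=\kappa_{n-1}\ge2$, and put $l=\kappa_n\ge2$. By Proposition 6 we can freeze the first $n-2$ coordinates to get a planar valuation of weight $(k,l)$ that does not vanish on all boxes. On boxes it is a combination of four monomials. After reflections and normalization, the coefficient of $b_1^kb_2^l$ is $1$. Then $E((r,1],t)=(t^k-1)(1-r^l)$ for $0<r<1$.

Put $f_{r,h}=1-h(y-r)_+/(1-r)$ and $M=r/(1-r)$. For fixed $h>0$, Hausdorff continuity gives $E([-1,1],f_{r,h})\to0$ as $r\uparrow1$. But in the following combination the $B$-terms of (3) cancel:
$$E([-1,1],f_{r,2})-2E([-1,1],f_{r,1})=\big((1+2M)^k-2(1+M)^k+1\big)(1-r^l).$$
The right side tends to infinity, a contradiction. The second inequality follows by duality.

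(b) The operator of Proposition 7 multiplies $\mu$ by $(r^{\kappa_1}-1)(r^{\kappa_1}-r)(r^{\kappa_n}-1)$, which is nonzero for $r=2$. Since $|I_j|$ and $|I_j^*|$ have degrees $1$ and $-1$, the claim follows from Proposition 6. ∎

## 5. Proof of Theorem 2

By (F3) we may assume that $W$ is nontrivial, so that $d=\lambda_n-\lambda_1\ge1$. Let $T:\mathcal K_0^n\to W$ be a continuous equivariant valuation. Then $\mu=\phi\circ T\in\mathcal V_n$ has type $\lambda$. It determines $T$, because the orbit of $\phi$ spans $W^*$.

The copy of $\mathrm{SL}(2)$ acting on $x_1,x_n$ generates from $\phi$ a subspace of $W^*$ isomorphic to $\mathrm{Sym}^d\mathbb R^2$. Freeze the other coordinates and pair $T$ with this subspace. By the planar part of (F3), on every box $R_1(r)R_n(r)\mu$ is a combination of powers of $r$ with exponents different from $\pm d$. On the other hand, (6) gives
$$R_1(r)R_n(r)\mu=\sum_{\kappa,j}r^{\kappa_1+\kappa_n}\big(\tfrac2n\log r\big)^j\mu_{\kappa,j}.$$
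Since $d=\kappa_n-\kappa_1$, Proposition 6 shows that $\mu_{\kappa,j}=0$ unless $j=0$ and $\kappa_1\kappa_n\ne0$. Taking the corresponding linear combinations of dilates of $T$, we may assume that $\mu\neq0$ has such a weight $\kappa$.

If $\kappa_1>0$, Lemma 9(a) gives $\kappa=(1,\dots,1,1+p)$. Then $W\cong\mathrm{Sym}^pV$ and $T$ has degree $n+p$. By (F3), $T$ is a multiple of $\int_Kx^p\,dx$. Dually, if $\kappa_n<0$, then $T$ is a multiple of $\int_{K^*}\xi^q\,d\xi$.

If $\kappa_1<0<\kappa_n$, Lemma 9(b) shows that $\kappa$ has the form (2). It also determines the dependence of $\mu$ on $I_2,\dots,I_{n-1}$, which is even in each interval. Changing the signs of $x_1$ and $x_2$ multiplies $\mu$ by $(-1)^{\lambda_1+\lambda_2}$. This prescribes the parity in $I_1$. Together with the nonzero degree $\kappa_1$, it determines the dependence on $I_1$ up to a factor. The same argument applies to $I_n$. By Proposition 6, $\mu$ is unique up to a factor, so $T$ is a multiple of $T_{p,k,q}$.

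Finally, the listed valuations with a given target are nonzero and have distinct degrees. Hence they are linearly independent. ∎

## 6. Proof of Theorem 1

For $\Lambda=p\varpi_1+q\varpi_{n-1}$, project the Henkel–Wannerer valuation $\Phi^{p,q}$ [7, §1.2] onto the top component $W$ of $\mathrm{Sym}^pV\otimes\mathrm{Sym}^qV^*$. The image of the unit ball is origin-symmetric. Its support function at $\phi$ is a positive multiple of $\int_{S^{n-1}}|u_n|^p|u_1|^q\,du$, so it is not a point.

It remains to show that $Z$ is point-valued whenever $\lambda_2<\lambda_{n-1}$. This proves part 1, and parts 2 and 3 then follow from Theorem 2.

### Reduction to dimension four

Suppose $\lambda_2<\lambda_{n-1}$ and some $ZK$ is not a point. Let $w(A,\psi)=h(A,\psi)+h(A,-\psi)$ denote the width, let $\rho$ be a coordinate reflection, and put
$$\Phi(K,\psi)=w(ZK,\psi)+w(Z(\rho K),\psi\circ\rho).$$
Then $\Phi$ is a continuous valuation in $K$ and a seminorm in $\psi\in W^*$. It satisfies
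$$\Phi(gK,\psi)=\Phi(K,\psi\circ g)\qquad(\det g=\pm1).$$
Only these properties will be used. Since the orbit of $\phi$ spans $W^*$, the valuation $\mu=\Phi(\cdot,\phi)\in\mathcal V_n$ is nonzero. By Proposition 6 it is nonzero on some box.

Freeze all coordinates except $1,2,n-1,n$ at the intervals of this box. Restrict $\psi$ to the irreducible $\mathrm{GL}(4)$-module generated by $\phi$. The listed properties persist, so we may assume $n=4$ and $\lambda_2<\lambda_3$.

Apply Lemma 9 to the weights occurring in (6). According as $\kappa_1\ge0$, $\kappa_4\le0$, or $\kappa_1<0<\kappa_4$, the weight is
$$(0,0,1,1+p),\qquad(-1-q,-1,0,0),\qquad\text{or}\qquad(-1-q,-1,1,1+p).\tag{8}$$
In particular $\lambda_3-\lambda_2\in\{1,2\}$.

The valuation $\mu$ and all $\mu_{\kappa,j}$ are invariant under coordinate reflections. An element of $\mathcal V_4$ with this invariance and a given weight is unique up to a factor. Indeed, the value of an even valuation on $[-a,b]$ is the mean of its values on $[-a,a]$ and $[-b,b]$. So the value on $[-1,1]^4$ determines the values on all boxes, and Proposition 6 applies.

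### The case $\lambda_3-\lambda_2=1$

The obstruction here is a weighted form of the non-convexity of projection functions found by Busemann, Ewald and Shephard [3].

By duality, twisting the representation by $\dagger$, assume that the first weight in (8) occurs. The only other possible weight has negative degree. So for some $j$ and some $c>0$,
$$\lim_{r\to\infty}\frac{\mu(rK)}{c\,r^{p+2}(\log r)^j}=\nu(K):=\int_{\pi K}|x_4|^p\,dx_3\,dx_4,$$
where $\pi$ is the projection onto the last two coordinates. Define
$$\|\psi\|_K=\limsup_{r\to\infty}\frac{\Phi(rK,\psi)}{c\,r^{p+2}(\log r)^j}.$$
This is subadditive and absolutely homogeneous in $\psi$, and $\|\phi\circ g\|_K=\nu(gK)$ for $g\in\mathrm{SL}(4)$. Finitely many covectors $\phi\circ g$ span $W^*$. Hence the $\|\cdot\|_K$ are seminorms, uniformly bounded for $K$ in the ball of radius $4$.

Let $g_\tau x=(x_1,x_2,x_3+\tau x_1,x_4+\tau x_2)$. Since $\phi\circ g_\tau+\phi\circ g_{-\tau}-2\phi=O(\tau^2)$, the triangle inequality gives
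$$\nu(g_\tau K)+\nu(g_{-\tau}K)-2\nu(K)\ge-C_0\tau^2\qquad(|\tau|\le1),\tag{9}$$
with $C_0$ independent of $K$. By continuity of $\nu$, this holds for all convex bodies that contain the origin and lie in the ball of radius $3$.

Choose $-1=s_0<\dots<s_{3M}=1$. Let $y_i$ be $(0,0)$, $(1,0)$, $(0,1)$ for $i\equiv0,1,2\pmod3$ respectively. Let $\Gamma$ be the closed polygon running from the origin through the points $(y_i,s_i,2-s_i^2)$, in order, and back to the origin. Put $K=\operatorname{conv}\Gamma$.

The projected vertices are in strictly convex position and in clockwise order. This remains true after applying $g_\tau$ for small $\tau$, and then $g_\tau K\subset\{x_4\ge0\}$. By Green's formula,
$$\nu(g_\tau K)=\frac1{p+1}\oint_\Gamma(x_4+\tau x_2)^{p+1}\,d(x_3+\tau x_1).$$
The second derivative at $\tau=0$ is
$$p\oint_\Gamma x_4^{p-1}x_2^2\,dx_3+2\oint_\Gamma x_4^px_2\,dx_1\le p2^p-M,$$
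where the first term is absent if $p=0$. For the estimate, note that only the $M$ edges from $y=(1,0)$ to $y=(0,1)$ contribute to the second integral. Each contributes at most $-1/2$, because $x_4\ge1$ there. For large $M$ this contradicts (9).

### The case $\lambda_3-\lambda_2=2$

Now only the third weight in (8) occurs, and it corresponds to a simple root of (7). After normalization,
$$\mu(K)=\int_{\operatorname{nc}(K)}|x_4|^p|\xi_1|^q\,\omega_2.$$
By (1), a two-dimensional face $F$ of a polytope, with $F^\diamond=[\xi,\eta]$, contributes
$$\int_F|x_4|^p\,|dx_3\wedge dx_4|\;\cdot\;|\xi_1\eta_2-\xi_2\eta_1|\int_0^1|s\xi_1+(1-s)\eta_1|^q\,ds.\tag{10}$$

The copy of $\mathrm{SL}(2)$ acting on $x'=(x_2,x_3)$ generates from $\phi$ a space $U\cong\mathrm{Sym}^2\mathbb R^2$, with $\phi$ corresponding to $e_2^2$. We regard $\psi\in U$ as a quadratic form in covectors $v'=(v_2,v_3)$. The orbit of $\phi$ consists of all nonzero squares.

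This $\mathrm{SL}(2)$ normalizes the group of shears of $x_1$, so every $\psi\in U$ is fixed by those shears. Thus Lemma 5 applies to $\Phi(\cdot,\psi)$; write $E_\psi$ and $B_\psi$ for the associated functions. For convex bodies $L\subset(\mathbb R^3)^*$ put
$$\Theta_\psi(Q,L)=E_\psi(Q,1-h_L).$$
This is a continuous valuation in $L$ that vanishes at $L=\{0\}$.

*Step 1: $\Theta_\psi$ is Minkowski additive in $L$.* Let $Q\in\mathcal P_0^3$ and let $L$ be a polytope. Put $P_r=[-a_r,1-rh_L]_Q$, where $a_r=1+r\max_Q|h_L|$. The vertices of $P_r^*$ are:

- $(1,rv)$ for the vertices $v$ of $L$, corresponding to the roof;
- $(0,\eta)$ for the vertices $\eta$ of $Q^*$;
- $(-1/a_r,0)$, corresponding to the floor.

The roof and floor do not meet. The first factor in (10) depends only on the projection of $F$ to $\mathbb R^3$, which is independent of $r$. The remaining factor stays bounded as $r\to\infty$, unless $F$ lies between two roof facets $(1,rv)$ and $(1,r\tilde v)$. In that case it equals $r|v_2-\tilde v_2|$.

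So $\Phi(P_r,\phi)=O(r)$, and $\Phi(P_r,\phi)=O(1)$ if $L$ is a point. Likewise $\Phi([-a_r,1]\times Q,\phi)=O(1)$. By equivariance these bounds hold for all squares, and by the triangle inequality for all $\psi\in U$.

The bound for points gives $B_\psi=0$, so $\Theta_\psi(Q,\cdot)$ is translation invariant. By (F2), the bound $O(r)$ and the density of polytopes, it is homogeneous of degree $1$ and Minkowski additive. By linearity, this also holds when $Q$ is a cell.

*Step 2: the value on segments.* For $Q\in\mathcal P_0^3$ and a polytope $L$, Step 1 gives
$$\Theta_\psi(Q,L)=\lim_{r\to\infty}\Phi(P_r,\psi)/r,$$
which is a seminorm in $\psi$. Take $L=[-v,v]$ with $v=(v',v_4)$ and $v'\ne0$, and denote this seminorm by $\|\psi\|$. The roof has a single ridge, so (10) gives
$$\|\phi\|=v_2^2\,G(Q,v),\qquad G(Q,v)=\frac2{|v|}\int_{Q\cap v^\perp}|x_4|^p\,d\mathcal H^2.$$
The quantity $G(Q,v)=2\int_Q|x_4|^p\delta(\langle v,y\rangle)\,dy$ is unchanged when $\mathrm{SL}(2)$ acts on both $Q$ and $v$. Hence $\|u^2\|=\langle v',u\rangle^2G(Q,v)$ for all $u\in\mathbb R^2$.

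Choose a basis $u,\tilde u$ with $\langle v',u\rangle=0$ and $\langle v',\tilde u\rangle=1$. Then $\|u^2\|=0$. The identity
$$2\varepsilon u\tilde u=(u+\varepsilon\tilde u)^2-u^2-\varepsilon^2\tilde u^2$$
gives $\|u\tilde u\|\le\varepsilon G(Q,v)$ for all $\varepsilon>0$, so $\|u\tilde u\|=0$. Therefore
$$\Theta_\psi(Q,[-v,v])=|\psi(v')|\,G(Q,v)\qquad(\psi\in U).\tag{11}$$
Both sides are linear in the indicator of $Q$, so (11) holds for cells too.

*Step 3: the contradiction.* Let $Q=[-1,1]^2\times(1,2]$. For a unit covector $v'$, define a zonoid $L(v')$ by
$$h_{L(v')}(x',x_4)=\int_{-2}^2|\langle v',x'\rangle-sx_4|\,ds.$$
By Minkowski additivity, continuity and (11),
$$\Theta_\psi(Q,L(v'))=|\psi(v')|\int_{-2}^2G(Q,(v',-s))\,ds,\tag{12}$$
and the integral is positive.

Near $\overline Q$ we have $h_{L(v')}=4x_4+\langle v',x'\rangle^2/x_4$. So for an orthonormal basis $v',v''$, the support function of $L(v')+L(v'')$ equals $8x_4+|x'|^2/x_4$ near $\overline Q$. By Lemma 5(c), the sum
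$$\Theta_\psi(Q,L(v'))+\Theta_\psi(Q,L(v''))$$
does not depend on the basis.

Take $\psi(v')=v_2v_3$. By (12), the sum is zero for the standard basis and positive for its rotation by $\pi/4$. This contradiction completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 3

The listed operators are well known to be continuous equivariant Minkowski valuations; see [11]. For the converse, define for a covector $\ell$
$$H_1=h(K,\ell),\qquad H_2=h(-K,\ell),\qquad H_3=\int_K|\ell|,$$
$$H_4=\tfrac12\int_{\operatorname{nc}(K)}|\ell(x)|\,\omega_n,\qquad H_5=\int_K\ell,\qquad H_6=\int_{\operatorname{nc}(K)}\ell(x)\log|\ell(x)|\,\omega_n.$$
These are continuous valuations with $H_i(gK,\ell)=H_i(K,\ell\circ g)$ for $g\in\mathrm{SL}(n)$. By (1), for a polytope the form $\omega_n$ gives each vertex $x$ the mass $n\,|\operatorname{conv}(0,x^\diamond)|$. In particular $H_4=h(\Pi(K^*),\ell)$.

For $K=Q\times[-a,b]$ and $\ell=x_n$, the six values are
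$$b,\quad a,\quad\tfrac12|Q|(b^2+a^2),\quad|Q^*|,\quad\tfrac12|Q|(b^2-a^2),\quad|Q^*|\log(b/a).$$

Given $Z$, put $\mu(K)=h(ZK,x_n)$, so that $\mu\in\mathcal V_n$. The valuation $Q\mapsto\mu(Q\times I)$ is $\mathrm{SL}(n-1)$ invariant. By (F3),
$$\mu(Q\times I)=\alpha_0(I)+\alpha_1(I)|Q|+\alpha_2(I)|Q^*|,$$
where the $\alpha_i$ are continuous valuations on intervals. Equivariance under $\operatorname{diag}(r^{-1/(n-1)},\dots,r^{-1/(n-1)},r)$ shows that they are homogeneous of degrees $1$, $2$ and $0$ respectively.

By the description of valuations on intervals in Section 2, $\mu$ agrees on boxes with a combination $\sum c_iH_i(\cdot,x_n)$. Proposition 6 and the transitivity of $\mathrm{SL}(n)$ on nonzero covectors give
$$h(ZK,\ell)=\sum_{i=1}^6c_iH_i(K,\ell)\quad\text{for all }K\text{ and }\ell.$$

It remains to use convexity in $\ell$. Let $K$ be a simplex. Near a covector that vanishes at exactly one vertex, $H_6$ is not Lipschitz, whereas $H_1,\dots,H_5$ and $h(ZK,\cdot)$ are. So $c_6=0$.

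The degrees of $H_1,\dots,H_5$ in $K$ are $1$, $1$, $n+1$, $1-n$, $n+1$. Replace $K$ by $rK$, rescale, and let $r\to\infty$ or $r\to0$. This shows that $c_3H_3+c_5H_5$ and $c_4H_4$ are convex in $\ell$. Hence $c_3,c_4\ge0$.

Finally, choose $\ell$ that attains its maximum on $K$ exactly on an edge, attains its minimum at a single vertex, and vanishes at no vertex. At $\ell$ the functions $H_2,\dots,H_5$ are differentiable, while the convex function $H_1$ is not. So $c_1\ge0$. The same argument at $-\ell$ gives $c_2\ge0$. ∎
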